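\documentclass[aps,twocolumn,pre]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Heat flux direction in power-law chains under shot noise:\\ a proof for rare shots and an inversion for frequent ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a chain with interaction potential $V(x)\propto|x|^\alpha$, placed between Gaussian and Poissonian baths at equal temperatures, carries a heat flux with the sign of $2-\alpha$. We prove this rule in a regime of rare shots, for every chain length, every set of masses and every anharmonic exponent $\alpha>1$. In that regime it holds for any ratio of the bath temperatures, and the flux is a finite fraction of the injected power. We also obtain the exact slope of the flux at $\alpha=2$. It shows that the rule is not universal: for frequent shots and weak friction, an arbitrarily small mass imbalance inverts it in the three-particle chain.
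\end{abstract}

\maketitle

\section{Introduction}

Two thermal reservoirs at the same temperature exchange no heat on average, whatever the conductor that joins them. Athermal reservoirs can behave differently, because their temperature fixes only the second cumulant of the noise. A harmonic conductor is insensitive to the remaining cumulants~\cite{morgado}, and its mean flux obeys
\begin{equation}
J=\kappa\,(T_L-T_R).
\end{equation}
An anharmonic conductor does respond to them. Kanazawa, Sagawa and Hayakawa~\cite{kanazawa} computed the correction for two overdamped particles, to first order in the cumulants. C\^andido, Morgado and Duarte Queir\'os~\cite{candido} treated the Fermi-Pasta-Ulam-Tsingou chain to first order in the quartic coupling. They found a contribution directed from the Poissonian to the Gaussian bath.

Colombo, Defaveri and Anteneodo~\cite{colombo} studied the potential
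\begin{equation}\label{V}
V(x)=k|x|^\alpha/\alpha ,
\end{equation}
with a Gaussian bath on the left and a Poissonian one on the right. Their simulations of three particles at $T_L=T_R$ gave
\begin{equation}\label{rule}
\operatorname{sgn}J=\operatorname{sgn}(2-\alpha).
\end{equation}
They supported this rule with heuristic expansions about $\alpha=2$, and reported that it persists in long chains. To our knowledge, it has not been proved for any inertial chain, and its range of validity is unknown. Related effects have been observed numerically in nonlinear lattices with a periodically modulated bath temperature~\cite{li08,li09}. Work on active reservoirs~\cite{santra,krekels} has dealt with harmonic conductors and colored noise.

We prove Eq.~(\ref{rule}) for rare shots in chains of any length, without expanding in the anharmonicity or in the cumulants. The proof gives more than the simulations suggested, since $\alpha$ fixes the direction even against an arbitrarily large temperature ratio. We then calculate $\partial J/\partial\alpha$ at $\alpha=2$ for any shot rate, and exhibit chains for which Eq.~(\ref{rule}) is inverted when shots are frequent.

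The model is defined in Sec.~\ref{sec:system}. The results are stated in Sec.~\ref{sec:results} and proved in Sec.~\ref{sec:proofs}. Section~\ref{sec:final} contains final remarks.

\section{System}\label{sec:system}

The chain has $N\ge2$ particles, with masses $m_i$, velocities $v_i$ and momenta $p_i=m_iv_i$. The bond stretches are $r_j=x_{j+1}-x_j$, and the energy is
\begin{equation}
H=\sum_{i=1}^N\frac{m_iv_i^2}{2}+\sum_{j=1}^{N-1}V(r_j).
\end{equation}
We take $\alpha>1$ and choose units with $k=1$. With $f_j=V'(r_j)$ and $f_0=f_N=0$, the equations of motion are $\dot r_j=v_{j+1}-v_j$ and
\begin{equation}\label{eom}
\dot p_i=f_i-f_{i-1}+\delta_{i1}(\xi_L-\gamma v_1)+\delta_{iN}(\xi_R-\gamma v_N).
\end{equation}
The noise $\xi_L$ is Gaussian and white, with strength $2\gamma T_L$. The noise $\xi_R$ consists of independent impulses $\Phi$, arriving at rate $\lambda$, with density
\begin{equation}
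\rho(\Phi)=\frac{e^{-|\Phi|/\bar\Phi}}{2\bar\Phi}.
\end{equation}
Its temperature is $T_R=\lambda\bar\Phi^2/\gamma$. For equal masses this is the model of Ref.~\cite{colombo}.

From now on, a dot denotes the derivative along Eq.~(\ref{eom}) with the noises removed, and $\rho\,*$ denotes convolution in $p_N$. Since $\rho-\delta=\bar\Phi^2\rho''$, the jump term $\lambda(\rho*\varphi-\varphi)$ of the generator can be rewritten to give
\begin{equation}\label{gen}
L\varphi=\dot\varphi+\gamma T_L\,\partial_{p_1}^2\varphi+\gamma T_R\,\rho*\partial_{p_N}^2\varphi .
\end{equation}

A steady state is a probability distribution of $(r,v)$ with $\av{L\varphi}=0$ for all smooth, compactly supported $\varphi$. Steady states exist and have finite moments (Sec.~\ref{sec:diss}). Our statements hold for all of them, so uniqueness is not needed.

The mean flux from left to right is
\begin{equation}\label{J}
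J=\gamma\Big(\frac{T_L}{m_1}-\av{v_1^2}\Big)=\gamma\Big(\av{v_N^2}-\frac{T_R}{m_N}\Big).
\end{equation}
The two forms agree because $\av{LH}=0$. By local energy balance, they also equal the bond flux $-\av{f_j(v_j+v_{j+1})}/2$ used in Ref.~\cite{colombo}.

\section{Analytical results}\label{sec:results}

We start with rare shots.

\medskip\noindent\textbf{Theorem 1.} \textit{Fix $N$, the masses, $\gamma$, $\alpha$ and the ratio $\theta=T_R/T_L>0$.}

\textit{(a) If $1<\alpha<2$, then for every $T_1>0$ there are $c,\Phi_0>0$ such that}
\[
J\ge cT_L\quad\text{whenever } T_L\le T_1,\ \bar\Phi\ge\Phi_0 .
\]

\textit{(b) If $\alpha>2$, then for every $\Phi_1>0$ there are $c,T_0>0$ such that}
\[
J\le -cT_R\quad\text{whenever } T_L\le T_0,\ \bar\Phi\ge\Phi_1 .
\]

Both cases are limits of small $\lambda$. The orders are the largest possible, because Eq.~(\ref{J}) gives $-\gamma T_R/m_N\le J\le\gamma T_L/m_1$. The two regimes overlap at low temperature and large $\bar\Phi$. There, the same pair of baths drives heat to the right through a subharmonic chain and to the left through a superharmonic one, however large or small $\theta$ is. Part (b) also covers the low-temperature end of the family simulated in Ref.~\cite{colombo}, where $\bar\Phi=1/2$.

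The mechanism is a separation of energy scales. At energy $H$, the chain oscillates with a frequency of order
\begin{equation}
\omega(H)=H^{1/2-1/\alpha}.
\end{equation}
Where $\omega$ is large, energy spreads along the chain before friction removes it. Where $\omega$ is small, it is dissipated at the end where it entered. The Gaussian bath injects its power at low energies, while rare shots inject theirs at high energies. Only the former crosses the chain if $\alpha<2$, and only the latter if $\alpha>2$.

Next we allow any shot rate and set $T_L=T_R=T$. Let $Q(y)$ be the value of
\begin{equation}\label{Q}
\frac\gamma2\int_0^\infty(v_N^2-v_1^2)\,dt
\end{equation}
along the noiseless harmonic trajectory that starts at $y=(r,v)$. It is a quadratic form, so $\ell_j=(\partial_{p_j}-\partial_{p_{j+1}})Q$ is linear in $y$. For unit masses,
\begin{equation}\label{ell}
\ell_j=\frac{\gamma\,(r_{j+1}-r_{j-1})}{2(1+\gamma^2)},
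\end{equation}
with the convention $r_0=\gamma v_1$, $r_N=-\gamma v_N$.

Let $g_j(t)$ and $h_j(t)$ be the values of $r_j$ and $\ell_j$ after a unit impulse on the right end of the harmonic chain at rest. Let $\tilde g_j(t)$ and $\tilde h_j(t)$ be their values after a unit impulse on the left end. Define
\begin{align}
F(x)&=x-\frac{x}{(1+\bar\Phi^2x^2)^2},\\
\phi_j(q)&=\exp\Big[-\gamma Tq^2\!\int_0^\infty\!\Big(\tilde g_j^2+\frac{g_j^2}{1+\bar\Phi^2q^2g_j^2}\Big)dt\Big].\nonumber
\end{align}

\noindent\textbf{Theorem 2.} \textit{As $\alpha\to2$, $J=(\alpha-2)\,\sigma+o(\alpha-2)$, where}
\begin{equation}\label{sigma}
\sigma=2\gamma T\sum_j\int_0^\infty\!\frac{dq}{q^2}\,\phi_j(q)\int_0^\infty\! h_j\,F(qg_j)\,dt .
\end{equation}
\textit{For two unit masses, $\sigma<0$ for all $\gamma$, $T$ and $\bar\Phi$. For any chain, in the frequent-shot limit $\bar\Phi\to0$ at fixed $T$,}
\begin{equation}\label{S}
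\frac{\sigma}{4\gamma\bar\Phi^2}\to S\equiv\sum_j\int_0^\infty h_j\,g_j^3\,dt .
\end{equation}

Equation~(\ref{sigma}) sums the contributions of all cumulants. The rule (\ref{rule}) corresponds to $\sigma<0$, and the last result shows that the opposite sign occurs.

\medskip\noindent\textbf{Theorem 3.} \textit{Let $N=3$.}

\textit{(a) For masses $\big(\frac1{1-\delta},1,\frac1{1+\delta}\big)$ with $\delta$ small,}
\[
\lim_{\gamma\to0}S=\frac{\delta}{256}+O(\delta^2).
\]

\textit{(b) For masses $(1,\frac14,1)$, $\lim_{\gamma\to0}S=3/3584$.}
\medskip

Take either chain, with any sufficiently small $\delta>0$ in case (a). Choose $\gamma$ small, then $\bar\Phi$ small, and then $\alpha\ne2$ close to $2$. By Theorem 2, $J$ has the sign of $\alpha-2$, contrary to Eq.~(\ref{rule}). Case (a) shows that the rule does not withstand arbitrarily small changes of the masses. Case (b) shows that mirror symmetry does not protect it.

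Theorem 1 still applies to these chains. Their flux therefore reverses when the shot rate is lowered, with the potential unchanged and $T_L=T_R$ throughout. For $\alpha<2$ this happens at fixed $T$, and for $\alpha>2$ at fixed $\bar\Phi$.

\section{Derivations}\label{sec:proofs}

\subsection{Dissipation estimate}\label{sec:diss}

Here $c$ and $C$ denote positive constants that may change from line to line. They are uniform for $\alpha$ in compact subsets of $(1,\infty)$ and, unless stated otherwise, independent of $T_L$, $T_R$ and $\bar\Phi$. With $W=v_1^2+v_N^2$, we have $\dot H=-\gamma W$, $W\le CH$ and
\begin{equation}\label{sizes}
|r_j|\le C\sqrt H/\omega,\qquad |f_j|\le C\omega\sqrt H .
\end{equation}

We first bound the energy in terms of one end velocity. The device, a hierarchy of cross terms, is familiar from hypocoercivity~\cite{villani}; see Refs.~\cite{hairer,dymov} for related Lyapunov functions of chains.

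Put $n=2N-1$, $z_{2i-1}=|v_i|$, $z_{2j}=|r_j|^{\alpha/2}$ and $z_0=z_{n+1}=0$, so that $H$ is comparable to $\sum z_a^2$. Let $G_{2j-1}=p_jr_j$ and $G_{2j}=v_{j+1}r_j$. Leaving friction aside,
\begin{align*}
\dot G_{2j-1}&=f_jr_j-f_{j-1}r_j+m_jv_j(v_{j+1}-v_j),\\
\dot G_{2j}&=v_{j+1}^2-v_jv_{j+1}+r_j(f_{j+1}-f_j)/m_{j+1}.
\end{align*}
Since $|f_ir_j|=z_{2i}^{2-2/\alpha}z_{2j}^{2/\alpha}$, Young's inequality gives, for $1\le a<n$ and any $\epsilon>0$,
\begin{equation}\label{young}
\dot G_a\ge\tfrac12z_{a+1}^2-\epsilon z_{a+2}^2-C_\epsilon(z_{a-1}^2+z_a^2).
\end{equation}
For each $b=n-1,\dots,1$ there is a linear combination $G^{(b)}$ of the $G_a$ with
\[
\dot G^{(b)}\ge\sum_{a>b}z_a^2-C_b\sum_{a\le b}z_a^2 .
\]
Indeed, start from $G^{(n-1)}=2G_{n-1}$. Then set $G^{(b-1)}=2G^{(b)}+(4C_b+2)G_{b-1}$ and use Eq.~(\ref{young}) with $\epsilon=1/(4C_b+2)$.

Friction adds terms proportional to $v_1r_1$ and $v_Nr_{N-1}$, which are bounded by $C\sqrt{WH}/\omega$. Hence a multiple $G$ of $G^{(1)}$ satisfies
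\begin{equation}\label{G}
\dot G\ge\tfrac12H-Cv_1^2-CW/\omega^2 .
\end{equation}
It is linear in the momenta, with $|G|\le CH/\omega$ and $|\partial_pG|\le C\sqrt H/\omega$. Reflecting the construction gives a second function, with $v_N$ in place of $v_1$.

For a weight $\chi(H)\ge0$, define
\[
\|\chi\|=\sup_{H>0}\Big(\frac{\chi}{\omega^2}+\frac{H|\chi'|+H^2|\chi''|}{\omega}\Big).
\]
The preceding bounds give
\begin{equation}\label{chiG}
\begin{split}
(\chi G)^{\displaystyle\cdot}&\ge\tfrac12\chi H-C\chi v_1^2-C\|\chi\|W,\\
|\partial_p^2(\chi G)|&\le C\|\chi\| .
\end{split}
\end{equation}

The weight $\chi_*=\omega^2/(1+\omega^2)$ has $\|\chi_*\|\le C$. The function $U=\chi_*H$ increases from $0$ to $\infty$ and is comparable to $\min(H,H^{2-2/\alpha})$. For small $\epsilon$, the function $\Psi=1+H-\epsilon\chi_*G$ is comparable to $1+H$ and obeys
\[
\dot\Psi\le-cU,\qquad|\partial_p\Psi|^2\le C\Psi,\qquad|\partial_p^2\Psi|\le C .
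\]
These derivatives are continuous, also at $H=0$. For every integer $l\ge2$ it follows that
\begin{equation}\label{lyap}
L\Psi^l\le\Psi^{l-1}(C'-cU)\le C''-\Psi^{l-1},
\end{equation}
where $C'$ and $C''$ depend on $l$ and on the baths.

Equation~(\ref{eom}) has a continuous drift, so it has a weak solution. By Eq.~(\ref{lyap}), this solution does not explode and its time-averaged laws are tight. Their limit points are steady states.

To bound the moments of any steady state, let $\Theta$ be smooth, concave, equal to the identity on $[0,M]$ and constant beyond $2M$. Concavity gives $L\Theta(\Psi^l)\le\Theta'(\Psi^l)L\Psi^l$. Averaging and letting $M\to\infty$ yields $\av{\Psi^{l-1}}\le C''$. By truncation and mollification, $\av{L\varphi}=0$ then holds for all the polynomially bounded test functions used below.

In particular, $\av W=T_L/m_1+T_R/m_N$. Equation~(\ref{chiG}) and its reflection give
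\begin{equation}\label{obs}
\av{\chi H}\le C\av{\chi v_e^2}+C\|\chi\|(T_L+T_R),
\end{equation}
for either end, $e=1$ or $e=N$. The choice $\chi=\chi_*$ gives
\begin{equation}\label{apriori}
\av U\le C(T_L+T_R).
\end{equation}

\subsection{Rare shots}

We prove Theorem 1 by contradiction. Write $T=T_L$, and let the constants depend on $\theta$, $T_1$ and $\Phi_1$. If the theorem fails, there is a sequence of steady states along which, in the respective cases,
\begin{align*}
&\text{(a)}\ \ \bar\Phi\to\infty,\ \ T\to T_\infty\le T_1,\ \ \limsup J/T\le0;\\
&\text{(b)}\ \ T\to0,\ \ \bar\Phi\to\Phi_\infty\in[\Phi_1,\infty],\ \ \liminf J/T\ge0 .
\end{align*}
We pass to subsequences freely.

Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put $\chi_E=\zeta(H/E)$. Two facts are used repeatedly. First, Eq.~(\ref{apriori}) implies, for each fixed $E>0$,
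\begin{equation}\label{fact1}
\mathrm{Prob}(H\ge E)\le C_ET .
\end{equation}
Second, if $\psi$ vanishes for $|p_N|>K$, then
\begin{equation}\label{fact2}
|\rho*\psi|\le(K/\bar\Phi)\sup|\psi| .
\end{equation}

\textit{Step 1(a): the shots are dissipated at the right end.} Let $b=1-1/\alpha<1/2$. The second momentum derivatives of $(1+H)^{1+b}$ are bounded by $C(1+H)^b$. Using it as a test function gives
\[
\av{(1+H)^bW}\le CT\big[\av{(1+H)^b}+\bar\Phi^{2b}\big]\le CT\bar\Phi^{2b},
\]
where the last step uses Eq.~(\ref{apriori}).

Now define $\varphi(p_N)$ by $\varphi''(p)=1-\zeta(|p|/2K)$ and $\varphi(0)=\varphi'(0)=0$. Then $|\varphi'(p)|\le|p|\,1_{|p|>K}$ and $\rho*\varphi''\ge1-2K/\bar\Phi$. Hence $\av{L\varphi}=0$ implies
\[
\gamma m_N\av{v_N^21_{|p_N|>K}}\ge\gamma T_R\Big(1-\frac{2K}{\bar\Phi}\Big)-\frac{\av{|f_{N-1}|p_N^2}}{K}.
\]
Since $|f_{N-1}|\le CH^b$, the choice $K=\bar\Phi^{b+1/2}$ makes both error terms $O(T\bar\Phi^{b-1/2})$. Thus
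\begin{equation}\label{1a}
\av{v_N^21_{|p_N|>K}}\ge T_R/m_N-o(T),\qquad K\to\infty .
\end{equation}

\textit{Step 1(b): the Gaussian power is dissipated at the left end.} Let $u=m_1v_1^2/2+m_1f_1v_1/\gamma$. Then
\[
\dot u=-\gamma v_1^2+\frac{f_1^2}{\gamma}+\frac{m_1}{\gamma}V''(r_1)(v_2-v_1)v_1 .
\]
We test with $\chi_Eu$, where $E\le1$. On its support, $V''\le C\omega^2$ and $\omega\le\omega(E)\le1$. The last term of $\dot u$ is therefore bounded by
\[
C\omega^2\sqrt H|v_1|\le C\omega(E)(U+W).
\]
The derivative of the cutoff contributes
\[
\gamma|\chi_E'|Wu\ge-C|\chi_E'|W|f_1v_1|\ge-C\omega(E)W .
\]
The second momentum derivatives of $\chi_Eu$ are bounded uniformly in $E$, and $\partial_{p_1}^2(\chi_Eu)=1/m_1$ for $H\le E/2$. By Eq.~(\ref{fact1}), the Gaussian term in Eq.~(\ref{gen}) has mean $\gamma T/m_1+o(T)$. By Eq.~(\ref{fact2}), the Poissonian term is bounded by $CT\sqrt E/\bar\Phi$. Dropping $f_1^2\ge0$ and using Eq.~(\ref{apriori}), we obtain
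\begin{equation}\label{1b}
\liminf\frac{\av{\chi_Ev_1^2}}{T}\ge\frac1{m_1}-C\omega(E)-C\sqrt E .
\end{equation}
Both error terms vanish as $E\to0$.

\textit{Step 2: the other bath reaches the far end.} We claim that, for some fixed $E_1>0$,
\begin{equation}\label{step2}
\begin{split}
&\text{(a)}\quad\liminf\av{\chi_{E_1}v_N^2}/T>0,\\
&\text{(b)}\quad\liminf\av{(1-\chi_{E_1})v_1^2}/T>0 .
\end{split}
\end{equation}

Suppose first that $T\to0$ and $\bar\Phi\to\infty$ together. Test with $\int_0^H\zeta(x/E)\,dx$ and apply Eqs.~(\ref{fact1}) and (\ref{fact2}). For every fixed $E$, this gives
\[
\frac{\av{\chi_EW}}{T}\to\frac1{m_1},\qquad\frac{\av{(1-\chi_E)W}}{T}\to\frac{\theta}{m_N},
\]
where the second limit follows from the value of $\av W$. In case (a), $\|\chi_E\|\le C/\omega(E)\to0$ as $E\to0$. In case (b), $\|1-\chi_E\|\le C/\omega(E)\to0$ as $E\to\infty$. Since $W\le CH$, Eq.~(\ref{obs}) proves the claim.

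Suppose next that $T_\infty>0$ in case (a). The steady states are tight by Eq.~(\ref{apriori}), and $\lambda\to0$. They converge to a steady state $\mu$ of the dynamics without shots. The claim follows unless $v_N=0$ $\mu$-almost everywhere.

To exclude this, order the variables as $v_N,r_{N-1},v_{N-1},\dots,v_1$. Suppose that they all vanish $\mu$-almost everywhere up to some variable $x\ne v_1$. Test with $x\psi$, for arbitrary $\psi$. Every term except $\psi\dot x$ carries a factor $x$, so $\dot x=0$ almost everywhere. By Eq.~(\ref{eom}), the next variable vanishes too. Hence $\mu$ is concentrated at the origin, which the Gaussian term in Eq.~(\ref{gen}) forbids.

Finally, suppose that $\Phi_\infty<\infty$ in case (b). By Eq.~(\ref{fact1}), the steady states concentrate at the origin. Divided by $T$, they converge vaguely on $\{H>0\}$ to a measure $\nu$. For $\varphi$ compactly supported in that set, stationarity becomes
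\begin{equation}\label{nu}
\int\dot\varphi\,d\nu+\frac{\gamma\theta}{\Phi_\infty^2}\,(\rho*\varphi)(0)=0 .
\end{equation}
The claim follows unless $v_1=0$ $\nu$-almost everywhere. In that event, repeat the previous argument from the left. The last term of Eq.~(\ref{nu}) vanishes for $\varphi=x\psi$ with $x\ne v_N$, so all the variables vanish $\nu$-almost everywhere. Thus $\nu=0$, which contradicts Eq.~(\ref{nu}) for any $\varphi\ge0$ that is positive somewhere on the $v_N$ axis.

\textit{Conclusion.} In case (a), the regions $|p_N|>K$ and $H\le E_1$ are eventually disjoint. Adding Eqs.~(\ref{1a}) and (\ref{step2}) in the second form of Eq.~(\ref{J}) gives $\liminf J/T>0$. In case (b), take $E\le E_1/2$ small enough in Eq.~(\ref{1b}), so that $\chi_E\le\chi_{E_1}$. Adding Eq.~(\ref{step2}) in the first form of Eq.~(\ref{J}) gives $\limsup J/T<0$. Both are contradictions, and Theorem 1 is proved.

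\subsection{Slope at the harmonic point}

We expand about the harmonic chain, as in Ref.~\cite{lefevere}, but start from an exact identity. At $\alpha=2$, $\Psi-1$ is a strict quadratic Lyapunov function. Noiseless trajectories thus decay exponentially, and $Q$ is the unique quadratic form with $\dot Q=-\gamma(v_N^2-v_1^2)/2$. For unit masses, differentiation verifies that
\[
Q=\frac{\gamma}{2(1+\gamma^2)}\Big[\frac\gamma2(v_N^2-v_1^2)-\sum_jr_j(v_j+v_{j+1})\Big],
\]
which gives Eq.~(\ref{ell}). This is an adjoint form of the classical solution of the harmonic chain~\cite{rll,nakazawa}.

For arbitrary bond forces, $\dot Q$ acquires the extra term $\sum_j(f_j-r_j)\ell_j$, and the noise terms in $LQ$ are constant. Combining $\av{LQ}=0$ with Eq.~(\ref{J}), we obtain
\begin{equation}\label{exact}
J=\sum_j\av{(f_j-r_j)\,\ell_j}
\end{equation}
up to an additive constant. That constant depends neither on the forces nor on the higher cumulants. It vanishes, as one sees by taking harmonic forces and two Gaussian baths, for which the state is Gibbsian and $J=0$.

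The same Gibbs argument, with the stiffness of bond $j$ changed to $1+\epsilon$ and $\epsilon\to0$, gives $\av{r_j\ell_j}_0=0$. Here $\av{\cdot}_0$ is the harmonic steady state, whose second moments do not depend on the higher cumulants.

For a linear observable $u$ with right and left impulse responses $u_R(t)$ and $u_L(t)$,
\begin{equation}\label{char}
\ln\av{e^{iu}}_0=-\gamma T\int_0^\infty\Big(u_L^2+\frac{u_R^2}{1+\bar\Phi^2u_R^2}\Big)dt .
\end{equation}
This follows by integrating $\av{Le^{iu}}_0=0$ along the decaying harmonic flow, so it also proves uniqueness at $\alpha=2$.

The moment bounds are uniform near $\alpha=2$, so the steady states converge to $\av{\cdot}_0$. Also, $(f_j-r_j)/(\alpha-2)\to r_j\ln|r_j|$ locally uniformly, with the bound $C(1+r_j^2)$. Equation~(\ref{exact}) therefore gives
\[
\sigma=\sum_j\av{\ell_j\,r_j\ln|r_j|}_0 .
\]

Put $u=qr_j+\epsilon\ell_j$ in Eq.~(\ref{char}) and differentiate at $\epsilon=0$. The relation $\av{r_j\ell_j}_0=0$ reads $\int(\tilde g_j\tilde h_j+g_jh_j)\,dt=0$. Using it to eliminate $\tilde h_j$, we find
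\[
\av{\ell_j\sin qr_j}_0=-2\gamma T\phi_j(q)\int_0^\infty h_jF(qg_j)\,dt .
\]
Equation~(\ref{sigma}) now follows from the representation
\[
r\ln|r|=c_0r+\int_0^\infty\frac{qr\,1_{q<1}-\sin qr}{q^2}\,dq ,
\]
where $c_0$ is a constant. The terms linear in $r$ drop out of the average.

For two unit masses, $h_1$ is a negative multiple of $e^{-\gamma t}$, and $\ddot g_1+\gamma\dot g_1+2g_1=0$ with $g_1(0)=0$, $\dot g_1(0)=1$. The function $F$ is odd and increasing. Either $g_1$ stays positive, or it consists of alternating, shrinking copies of a first positive lobe. In both cases $\int e^{-\gamma t}F(qg_1)\,dt>0$, so $\sigma<0$.

As $\bar\Phi\to0$, we have $F(x)/\bar\Phi^2\to2x^3$, with $|F(x)|\le2\bar\Phi^2|x|^3$, and $\phi_j\to e^{-Tq^2/2}$. Moreover, $\phi_j\le\exp(-\gamma Tq^2\int\tilde g_j^2dt)$, and $\tilde g_j\not\equiv0$ because its derivative of order $2j-1$ is nonzero at $t=0$. Dominated convergence gives Eq.~(\ref{S}) and completes the proof of Theorem 2.

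\subsection{Three particles at weak friction}

Consider the noiseless chain with forces $f_j=r_j+\beta r_j^3$, after a unit impulse on its right end. For a quadratic form $A$ and a quartic form $B$, define
\[
[A]=\gamma\,\partial_\beta\!\int_0^\infty\!\!A\,dt\,\Big|_{\beta=0},\qquad
\{B\}=\gamma\!\int_0^\infty\!\!B\,dt\,\Big|_{\beta=0}.
\]
If a quadratic form $Z$ obeys $\dot Z=A+\beta B$, integration over time gives
\begin{equation}\label{sumrule}
[A]+\{B\}=0 .
\end{equation}
The choice $Z=Q$ shows that $2S=[v_3^2-v_1^2]$.

\textit{Regularity at $\gamma=0$.} To first order in $\gamma$, the eigenvalues of the harmonic flow are
\begin{align*}
&-2\gamma/3,\quad\pm i-\gamma/2,\quad\pm i\sqrt3-\gamma/6&&\text{(a)},\ \delta=0,\\
&-8\gamma/9,\quad\pm i-\gamma/2,\quad\pm3i-\gamma/18&&\text{(b)}.
\end{align*}
They are simple, so they and their projectors are analytic near $\gamma=\delta=0$. A sum of two or four eigenvalues is either nonzero at that point, or equal to $\gamma$ times a nonvanishing analytic function. In case (a), this uses the irrationality of $\sqrt3$: only the zero mode and conjugate pairs can resonate, and they do so for all $\delta$.

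Hence $\{B\}$ is analytic. Its value at $\gamma=0$ is found by multiplying each undamped mode by its decay factor and keeping the nonoscillating terms of $B$. The form $\gamma Q_A$ is analytic too, where $Q_A(y)=\int_0^\infty A\,dt$ along the harmonic flow from $y$. By Eq.~(\ref{sumrule}),
\[
[A]=\gamma^{-1}\Big\{\sum_jr_j^3(\partial_{p_j}-\partial_{p_{j+1}})\gamma Q_A\Big\}.
\]
At $\gamma=0$, the form $\gamma Q_A$ is a combination of mode energies. The expression in braces is then cubic in the stretches, which are sums of sines, and linear in the velocities, which are sums of cosines. It has no nonoscillating term, so $[A]$ is analytic as well. Terms of the form $\gamma[A]$ thus drop out at $\gamma=0$, and all brackets below are evaluated there.

We use the notation $s=r_1+r_2$, $d=r_2-r_1$, $\Sigma=v_1+v_3$, $P=p_1+p_2+p_3$ and
\[
D=r_1r_2^3-r_2r_1^3=\tfrac14(s^3d-sd^3).
\]

\textit{Case (a).} The form $Z=r_1(v_1+v_2)+r_2(v_2+v_3)$ obeys
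\[
\dot Z=v_3^2-v_1^2+\beta D-\delta(r_1f_1+r_2f_2)+O(\gamma).
\]
Therefore
\begin{equation}\label{2S}
2S=-\{D\}+\delta R,\qquad R=[r_1^2+r_2^2]+\{r_1^4+r_2^4\}.
\end{equation}

For $\beta=\gamma=0$, we have $\ddot s=-s-\delta d$ and $\ddot d=-3d-\delta s$. To first order in $\delta$, the normal coordinates $X,Y$ are given by $s=X+\delta Y/2$ and $d=Y-\delta X/2$. The terms $X^3Y$ and $XY^3$ are purely oscillating, so
\[
\{D\}=\frac\delta8\{6X^2Y^2-X^4-Y^4\}+O(\delta^2).
\]
Here we may use the modes at $\delta=0$,
\begin{equation}\label{XY}
X=e^{-\gamma t/2}\sin t,\qquad Y=\frac{e^{-\gamma t/6}}{\sqrt3}\sin\sqrt3\,t .
\end{equation}
They give $\{X^4\}=3/16$ and $\{Y^4\}=\{X^2Y^2\}=1/16$. Thus $\{D\}=\delta/64+O(\delta^2)$.

It remains to find $R$ at $\delta=0$, where
\begin{gather*}
\ddot s=-(f_1+f_2)-\gamma\dot s,\qquad\ddot d=-3(f_2-f_1)-\gamma\Sigma,\\
\dot P=-\gamma\Sigma,\qquad3\Sigma=2P+\dot d .
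\end{gather*}
Equation~(\ref{sumrule}) with $Z=s\dot s/2+d\dot d/6$ gives
\[
R=[\dot s^2]/2+[\dot d^2]/6 .
\]
The choices $Z=Pd$ and $Z=P^2$ give $[P\dot d]=[P\Sigma]=0$. Hence $[P^2]=0$ and $[\dot d^2]=9[\Sigma^2]$. The total heat released, $\frac\gamma2\int(\dot s^2+\Sigma^2)\,dt$, does not depend on $\beta$, so $[\Sigma^2]=-[\dot s^2]$. It follows that $R=-[\dot s^2]$.

The form $Z=(\dot s^2+s^2)/2$ obeys $\dot Z=-\gamma\dot s^2-\beta\dot s(s^3+3sd^2)/4$. Since $\int\dot ss^3dt=0$,
\[
R=\frac38\lim_{\gamma\to0}\int_0^\infty(s^2)^{\displaystyle\cdot}\,d^2\,dt .
\]
A term $e^{at}$ of $s^2$ and a term $e^{bt}$ of $d^2$ contribute $-a/(a+b)$, which stays bounded as $\gamma\to0$. The leading forms (\ref{XY}) therefore suffice:
\[
s^2\simeq\tfrac12e^{-\gamma t}(1-\cos2t),\quad d^2\simeq\tfrac16e^{-\gamma t/3}(1-\cos2\sqrt3\,t).
\]
The two nonoscillating terms give $-3/4$. Keeping only the first cosine gives $1$, only the second gives $0$, and both give $1/2$. Hence
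\[
R=\frac38\cdot\frac1{12}\Big(-\frac34+1+\frac12\Big)=\frac3{128}.
\]
Equation~(\ref{2S}) yields $2S=(\frac3{128}-\frac1{64})\delta+O(\delta^2)$, which is part (a).

\textit{Case (b).} Now $\ddot d=-9(f_2-f_1)-\gamma\Sigma$ and $9\Sigma=8P+\dot d$, while the equations for $s$ and $P$ are unchanged. The form $Z=\frac18\dot sd-\frac1{72}s\dot d+\frac89sP$ obeys
\[
\dot Z=v_3^2-v_1^2+\tfrac14\beta D+O(\gamma),
\]
so $2S=-\{D\}/4$. The modes are $s\simeq e^{-\gamma t/2}\sin t$ and $d\simeq\frac13e^{-\gamma t/18}\sin3t$. The mean of $\sin^3t\,\sin3t$ is $-1/8$, and that of $\sin t\,\sin^33t$ is zero. Thus
\[
\{D\}=\frac14\cdot\frac{-1/24}{3/2+1/18}=-\frac3{448},
\]
and $S=3/3584$. This proves Theorem 3.

\section{Final remarks}\label{sec:final}

The control of the flux direction by the exponent $\alpha$, found numerically in Ref.~\cite{colombo}, holds for every finite chain in the rare-shot regimes of Theorem 1. It is then strong enough to overcome any fixed temperature ratio. The resulting flow from cold to hot is compatible with the second law, since the Poissonian bath is out of equilibrium.

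For frequent shots, the shape of the potential alone does not determine the direction. The masses and the friction also matter, and the shot rate can reverse the flux at fixed potential.

Some questions remain open. Our examples of inversion use unequal masses, and we do not know whether a chain of exactly equal masses can violate Eq.~(\ref{rule}). Near $\alpha=2$, this reduces to the sign of the explicit integral (\ref{sigma}). The constants in Theorem 1 depend on $N$ and were not optimized, so they give no information on the size scaling of the flux. The triangular potential, $\alpha=1$, is not covered.

\end{document}
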